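\documentclass[12pt]{iopart}
\usepackage{cite}

\begin{document}

\title[Absence of spin-0 condensation with linear Zeeman effect]{Absence of spin-0 condensation for spin-1 bosons in cubic optical lattice with linear Zeeman effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which superfluid phases are possible for anti-ferromagnetic spin-1 bosons in a cubic optical lattice with an external magnetic field. To this end we write the partition function of the spin-1 Bose-Hubbard model, without truncation, as a sum of positive diagrams. With this we prove that an arbitrarily weak linear Zeeman effect prevents the spin-0 component from condensing, for every hopping, chemical potential, temperature, and dimension. At zero temperature, spin-0 excitations cost at least the Zeeman energy. At finite temperature, the spin-0 density matrix decays exponentially, even if a weak quadratic Zeeman effect favors this component. Thus, at most three of the seven conceivable condensate patterns occur, and two superfluid phases predicted by Ginzburg-Landau theory do not exist.
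\end{abstract}

\section{Introduction}

Since Bose-Einstein condensation was achieved in dilute alkali gases \cite{anderson,davis}, ultracold atoms have become a testing ground for many-body theory. In an optical lattice they realize the Bose-Hubbard model \cite{fisher,jaksch} and its transition between a superfluid and a Mott insulator \cite{greiner}. If the trap does not freeze the hyperfine spin, the condensate acquires several components. For spin-1 atoms there are three amplitudes $\Psi_1$, $\Psi_0$, $\Psi_{-1}$, whose weak-coupling theory was established in Refs.~\cite{ho,ohmi} and tested with $^{23}$Na \cite{stenger}. Specifying which amplitudes are non-zero leaves seven possible condensate patterns.

The lattice problem without a magnetic field was treated in Refs.~\cite{demler,tsuchiya}. With a linear Zeeman effect, the Mott boundary was located by mean-field theory \cite{uesugi,svidzinsky}, and a Gutzwiller calculation found parts of it to be of first order \cite{kimura}. Mobarak and Pelster \cite{mp1,mp2} entered the superfluid region with a Ginzburg-Landau theory, which is of first order in the hopping and of fourth order in the amplitudes and therefore has a limited range of validity. For an anti-ferromagnetic interaction and a weak field they obtained, besides condensates of the components $\pm1$, a pure spin-0 condensate and a condensate of all three components. On the other hand, mean-field theory for a magnetized, weakly interacting gas yields no spin-0 condensate \cite{isoshima}, and a sequential condensation of the components $\pm1$ was observed in sodium \cite{frapolli}. For ground states of the Gross-Pitaevskii functional, $\Psi_0=0$ was proved by Lin and Chern \cite{lin}.

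Much less is known about the many-body Hamiltonian itself. Katsura and Tasaki \cite{katsura} determined the total spin of its lowest state in each magnetization sector of a finite lattice, but did not treat order parameters or finite temperatures. Exponential decay of transverse correlations in a field was proved with random loops for quantum Heisenberg models \cite{bjornberg} and for classical $O(N)$ models \cite{lees}. There the effect of the field accumulates along a loop. For spin-1 bosons the field couples to the net displacement in imaginary time, which can vanish for an arbitrarily long world line, so other arguments are needed.

In this paper, we prove that $\Psi_0$ vanishes in the full spin-1 Bose-Hubbard model whenever the interaction is anti-ferromagnetic and the linear Zeeman energy is non-zero. The proof needs no small parameter and covers every state whose free-energy density approaches the equilibrium value. Hence it also applies where several phases coexist.

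The presentation is arranged as follows. Sec.~2 defines the model, and Sec.~3 develops its diagrammatic representation. In Sec.~4 we derive a gap for spin-0 excitations. Afterwards, we bound the order parameter at zero temperature in Sec.~5 and at finite temperature in Sec.~6. Finally, Sec.~7 draws the consequences for the superfluid phases.

\section{Spinor Bose-Hubbard Model}

We consider a periodic cubic lattice of arbitrary dimension with $N_s$ sites and coordination number $z$. The grand-canonical Hamiltonian is
\begin{eqnarray}
\fl \hat H=-J\sum_{\langle x,y\rangle}\sum_{\alpha}\hat a^\dagger_{x\alpha}\hat a_{y\alpha}
+\sum_x\Bigl[\frac{U_0}{2}\hat n_x(\hat n_x-1)+\frac{U_2}{2}(\hat{\bf S}_x^2-2\hat n_x)\nonumber\\
-\mu\hat n_x-\eta\hat S^z_x-q\,\hat n_{x0}\Bigr],\label{H}
\end{eqnarray}
where $\alpha=0,\pm1$, the first sum runs over ordered pairs of nearest neighbors, and $\hat S^z_x=\hat n_{x1}-\hat n_{x,-1}$. We assume
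\begin{equation}
J\ge0,\qquad U_0>0,\qquad U_2\ge0,\qquad\eta>0,\label{hyp}
\end{equation}
and use the units $U_0=\hbar=1$. The case $\eta<0$ follows by symmetry. The model of Refs.~\cite{mp1,mp2} has $q=0$. We include the quadratic Zeeman energy $q\le1$ since it causes little extra work. Throughout, $C$ denotes constants which may depend on the parameters, but never on $N_s$.

We use the identity $\hat{\bf S}_x^2=\hat n_x(\hat n_x+1)-\hat\Theta_x^\dagger\hat\Theta_x$, where $\hat\Theta_x=\hat a_{x0}^2-2\hat a_{x1}\hat a_{x,-1}$ annihilates a singlet pair. After changing the sign of $\hat a_{x,-1}$ we have $\hat\Theta_x=\sum_\alpha\hat a_{x\alpha}\hat a_{x,-\alpha}$ and
\begin{equation}
\fl \hat H=\sum_x\Bigl[v(\hat n_x)-\eta\hat S_x^z-q\,\hat n_{x0}\Bigr]
-J\sum_{\langle x,y\rangle}\sum_\alpha\hat a^\dagger_{x\alpha}\hat a_{y\alpha}
-\frac{U_2}{2}\sum_x\hat\Theta^\dagger_x\hat\Theta_x,\label{split}
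\end{equation}
with $v(n)=Un(n-1)/2-\mu n$ and $U=1+U_2$. The first sum is diagonal in the occupation number basis, and the other terms have non-positive matrix elements. This sign structure also underlies Ref.~\cite{katsura}.

In order to break the symmetries, we subtract from $\hat H$ the current term
\begin{equation}
\sum_{x,\alpha}\bigl(j_{x\alpha}\hat a^\dagger_{x\alpha}+j^*_{x\alpha}\hat a_{x\alpha}\bigr).\label{currents}
\end{equation}
The order parameters are the expectation values $\langle\hat a_{x\alpha}\rangle$ when first $N_s\to\infty$ and then $j_{x\alpha}\to0$. \ref{app:density} shows that there is a constant $\rho\ge1$, independent of $N_s$ and of $q\le1$, such that every equilibrium state obeys
\begin{equation}
\langle\hat n_x\rangle\le\rho .\label{rho}
\end{equation}
This holds for all static currents with $|j_{x\alpha}|\le1$, and also if $\mu$ is raised on each site by an amount of at most $1$.

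\section{Grand-Canonical Free Energy}

We mostly need homogeneous currents of two kinds. With $\hat\phi_{x\alpha}=\hat a^\dagger_{x\alpha}+\hat a_{x,-\alpha}$ we define
\begin{equation}
\fl \hat H(u,j)=\hat H-u\hat\Phi_\perp-j\hat\Phi_0,\qquad
\hat\Phi_\perp=\frac1{\sqrt2}\sum_x(\hat\phi_{x1}+\hat\phi_{x,-1}),\qquad
\hat\Phi_0=\sum_x\hat\phi_{x0},
\end{equation}
where $u,j\ge0$ may depend on the imaginary time $\tau$. For static currents we write the free energy as $-N_s\,p(u,j)$, which at zero temperature means the ground-state energy. The function $p$ is convex and, due to (\ref{rho}), its slopes are bounded by $2\sqrt\rho$ for $u,j\le1$.

\subsection{Diagrammatic Representation}

We expand the partition function
\begin{equation}
\mathcal Z={\rm Tr}\,\hat T\exp\Bigl[-\int_0^\beta d\tau\,\hat H(u(\tau),j(\tau))\Bigr]
\end{equation}
in the currents and in the last two terms of (\ref{split}). The series in the currents converges by \ref{app:average}. The remaining expansion takes place in finite-dimensional sectors of fixed particle number, so it converges as well. All terms are non-negative and may be rearranged freely.

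For given vertices the trace factorizes over the sites. On each site the occupation $n_x(\tau)$ is fixed by the vertices and by the initial values $n_{x\alpha}(0)$, so $\exp[-\int d\tau\,v(n_x(\tau))]$ is a function of the latter. If we replace this function by $\prod_\alpha\zeta_\alpha^{n_{x\alpha}(0)}$ with small $\zeta_\alpha$, we obtain a trace for free bosons, to which the Wick theorem applies. We expand the free propagators and the free partition function as geometric series in $\zeta_\alpha$ and compare coefficients. This restores the interaction and yields the following exact rules:
\begin{enumerate}
\item A hopping vertex, with factor $J$, absorbs a line and emits one of the same spin on a neighboring site.
\item A singlet vertex, with factor $U_2/2$, absorbs two lines of opposite spins and emits two lines of opposite spins on the same site.
\item A current vertex emits or absorbs one line and carries the respective current.
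\item A line stays on one site and runs forward in time from its emission to its absorption, making $m=0,1,2,\ldots$ additional turns around the time circle. For spin $\alpha$ and total duration $d$ it carries the factor $\exp[(\alpha\eta+q\delta_{\alpha0})d]$.
\item Each site holds, in addition, an arbitrary number of idle bosons of each spin. They count as lines of duration $\beta$ without vertices.
\item The diagram is multiplied by $\exp[-\sum_x\int_0^\beta d\tau\,v(n_x(\tau))]$, where $n_x(\tau)$ counts the lines at $(x,\tau)$ with multiplicity.
\end{enumerate}
One sums over vertices, pairings, spins, winding numbers $m$, and idle occupation numbers, and integrates over the vertex times. Operators inserted into the trace act as further vertices.

\subsection{Spin Summation}

At a singlet vertex we join the two absorbed lines with each other, and likewise the two emitted ones. At a hopping vertex we join the two lines. In this way the lines form closed and open \emph{strands}, similar to the loops of quantum spin systems \cite{aizenman,ueltschi}.

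Along a strand, both the time direction and the spin are reversed at each singlet vertex. Hence a single label $\alpha$ fixes all its spins: lines traversed forward have spin $\alpha$ and lines traversed backward have spin $-\alpha$. Let $\ell$ be the sum of the durations of its lines, and let $t$ be the same sum with backward lines counted negatively. Then rule (iv) gives the strand the factor
\begin{equation}
e^{q\ell}\quad(\alpha=0),\qquad e^{\pm\eta t}\quad(\alpha=\pm1),\label{label}
\end{equation}
whereas rule (vi) does not depend on the label. A closed strand has $t\in\beta{\bf Z}$. An open strand from $\tau$ to $\tau'$ has $t\in\tau'-\tau+\beta{\bf Z}$. Summing over its label and including the currents at both ends gives
\begin{equation}
j(\tau)j(\tau')\,e^{q\ell}+u(\tau)u(\tau')\cosh\eta t.\label{open}
\end{equation}
Thus the field enhances the transverse term, but not the spin-0 term.

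\subsection{Order Parameter}

Let $\hat\sigma$ be any density matrix. We denote by $\varepsilon$ the amount per site by which ${\rm Tr}\,\hat\sigma\hat H+\beta^{-1}{\rm Tr}\,\hat\sigma\ln\hat\sigma$ exceeds its minimum $-N_sp(0,0)$, where the entropy term is absent at zero temperature. Furthermore, we define
\begin{equation}
\overline\Psi_0=\frac1{N_s}\sum_x\bigl|{\rm Tr}\,\hat\sigma\hat a_{x0}\bigr|,
\end{equation}
which also detects spatially modulated condensates.

We choose spin-0 currents of modulus $b$ whose phases are those of ${\rm Tr}\,\hat\sigma\hat a_{x0}$, and use $\hat\sigma$ as a trial state. Replacing the currents by their moduli cannot decrease the partition function, because all other factors of a diagram are non-negative. Therefore, the variational principle yields
\begin{equation}
2b\,\overline\Psi_0\le\varepsilon+p(0,b)-p(0,0).\label{var}
\end{equation}
It remains to show that $p(0,b)-p(0,0)$ vanishes faster than $b$, uniformly in $N_s$.

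\section{Excitation Gap}

At first we take $q\le0$ and no currents. The Hamiltonian conserves the parity of the number $N_0$ of spin-0 bosons. If $N_0$ is odd at $\tau=0$, a diagram contains an idle spin-0 boson, or a closed strand with label $0$ which crosses $\tau=0$ an odd number of times. In the latter case $\ell\ge|t|\ge\beta$.

We give the idle boson the spin $1$, or the strand the label ${\rm sgn}\,t$. By (\ref{label}) this multiplies the weight by at least $e^{\beta(\eta+|q|)}$. The modified object contains a spin-1 line at $\tau=0$, so a diagram with $N_1$ such lines arises in at most $N_1$ ways. Hence
\begin{equation}
{\rm Prob}(N_0\ {\rm odd})\le\langle\hat N_1\rangle\,e^{-\beta(\eta+|q|)}.
\end{equation}
Letting $\beta\to\infty$ on a fixed lattice, we find for the lowest energy with odd $N_0$ and the ground-state energy $E_0$
\begin{equation}
E_{\rm odd}-E_0\ge\eta+|q|.\label{gap}
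\end{equation}
For $q=0$ and $U_2>0$, Eq.~(\ref{gap}) can also be deduced from Theorem 2 of Ref.~\cite{katsura}, according to which the lowest state with $N$ bosons and magnetization $M$ has total spin $|M|+1$ if $N-M$ is odd. For $q=0$ the bound is attained whenever the ground state is magnetized, since the total spin lowering operator then creates an odd state of energy $E_0+\eta$.

The gap controls the momentum distribution $n_0({\bf k})=\langle\hat a^\dagger_{{\bf k}0}\hat a_{{\bf k}0}\rangle$. Both $\hat a_{{\bf k}0}$ and $\hat a^\dagger_{{\bf k}0}$ map a ground state into the odd sector, so
\begin{eqnarray}
\fl (\eta+|q|)\,[2n_0({\bf k})+1]\le\bigl\langle[[\hat a_{{\bf k}0},\hat H],\hat a^\dagger_{{\bf k}0}]\bigr\rangle\nonumber\\
=-2J\sum_\nu\cos k_\nu-\mu-q+U\bar n+(1-U_2)\,\bar n_0 .\label{sumrule}
\end{eqnarray}
Here $\bar n$ and $\bar n_0$ are the total and the spin-0 density. Thus, no spin-0 mode is macroscopically occupied in a ground state.

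This does not yet settle the order parameter. An infinitesimal current can select a state whose energy lies above $E_0$ by $o(N_s)$, and (\ref{gap}) says nothing about such states. We treat them next.

\section{Order Parameter at Zero Temperature}

We keep $q\le0$. The idea is to compare two pulsed currents in two ways. Diagram by diagram, a transverse pulse allows us to trade a spin-0 current for a much weaker transverse one. The free energy, however, responds essentially only to the time averages of the currents. Both facts are compatible only if $\Psi_0$ vanishes.

\subsection{Pulsed Currents}

Let $b>0$ be small and $\delta=b^{1/5}$. We consider pulses of duration $1/\eta$ which repeat with the period $P=1/(\eta\delta^2)$, and put $\beta=MP$ with integer $M$. Let $\chi(\tau)$ be $1$ during a pulse and $0$ otherwise, and let $s(\tau)$ be the distance of $\tau$ from the nearest pulse. The two choices of currents are
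\begin{eqnarray}
u_{\rm I}=\frac b\delta\,\chi, &\qquad& j_{\rm I}=b\,(1+\chi),\\
u_{\rm II}=\frac b\delta\,\chi+2\delta b\,e^{-\eta s}, && j_{\rm II}=b .
\end{eqnarray}
Marking values at the second end of an open strand by a prime, we have
\begin{eqnarray}
(u_{\rm II}u_{\rm II}'-u_{\rm I}u_{\rm I}')\cosh\eta t\ge2b^2\bigl(\chi e^{-\eta s'}+\chi'e^{-\eta s}\bigr)\cosh\eta t,\label{gain}\\
(j_{\rm I}j_{\rm I}'-j_{\rm II}j_{\rm II}')\,e^{q\ell}\le b^2(\chi+\chi'+\chi\chi').\label{loss}
\end{eqnarray}
If neither end lies in a pulse, both right-hand sides vanish. If both ends do, they are at least $4b^2$ and equal to $3b^2$, respectively. If only the first end does, then $|t|\ge s'$, so they are at least $b^2$ and equal to $b^2$. The remaining case is symmetric. Thus, the factor (\ref{open}) of every strand is at least as large for II as for I, and
\begin{equation}
\mathcal Z_{\rm I}\le\mathcal Z_{\rm II}.\label{compare}
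\end{equation}

\subsection{Time Averages}

The time averages of the currents obey
\begin{equation}
\fl \bar u_{\rm I}=\delta b,\qquad\bar j_{\rm I}=(1+\delta^2)b,\qquad\delta b\le\bar u_{\rm II}\le\delta b+6\delta^3b,\qquad\bar j_{\rm II}=b.
\end{equation}
For the choice I the Hamiltonian takes only two values. Hence $\mathcal Z_{\rm I}={\rm Tr}\,(e^{-\hat A/2}e^{-\hat B}e^{-\hat A/2})^M$ with $\hat A+\hat B=P\hat H(\bar u_{\rm I},\bar j_{\rm I})$. Segal's lemma \cite{reed} states that $\|e^{-\hat A/2}e^{-\hat B}e^{-\hat A/2}\|\ge\|e^{-\hat A-\hat B}\|$ for semibounded self-adjoint operators with an essentially self-adjoint sum. Therefore,
\begin{equation}
\frac{\ln\mathcal Z_{\rm I}}{\beta N_s}\ge p(\bar u_{\rm I},\bar j_{\rm I}),\label{lower}
\end{equation}
where $p$ refers to zero temperature in this whole section.

For the choice II we introduce $f(\tau)=\int_0^\tau d\tau'\,[u_{\rm II}(\tau')-\bar u_{\rm II}]$, which obeys $|f|\le P\bar u_{\rm II}\le7b/(\eta\delta)$. In \ref{app:average} we prove that, as soon as $4Uf^2\le1$,
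\begin{equation}
\limsup_{M\to\infty}\frac{\ln\mathcal Z_{\rm II}}{\beta N_s}\le p(\bar u_{\rm II},b)+C\max_\tau f^2 .\label{upper}
\end{equation}
Combining (\ref{compare}), (\ref{lower}), and (\ref{upper}) with the bound on the slopes of $p$ gives
\begin{equation}
p\bigl(\delta b,(1+\delta^2)b\bigr)-p(\delta b,b)\le12\sqrt\rho\,\delta^3b+Cb^2/\delta^2 .
\end{equation}
By convexity, the left-hand side is at least
\begin{equation}
\fl \delta^2\bigl[p(\delta b,b)-p(\delta b,0)\bigr]\ge\delta^2\bigl[p(0,b)-p(0,0)-4\sqrt\rho\,\delta b\bigr].
\end{equation}
Consequently,
\begin{equation}
p(0,b)-p(0,0)\le16\sqrt\rho\,\delta b+Cb^2/\delta^4\le Cb^{6/5}.
\end{equation}
This holds for $b$ below a threshold which is independent of $N_s$. As the slope of $p$ is bounded, it extends to all $b\le1$ after enlarging $C$. Inserting $b=\varepsilon^{5/6}$ into (\ref{var}), we obtain for every state with $\varepsilon\le1$
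\begin{equation}
\overline\Psi_0\le C\,\varepsilon^{1/6}\qquad(\beta=\infty,\ q\le0).\label{zero}
\end{equation}

\section{Order Parameter at Finite Temperature}

Now we fix $\beta<\infty$ and take $u=0$ and a static current $0\le j\le1$. Here the winding numbers of rule (iv) provide the mechanism: they make $t$ fluctuate on every site which a strand visits.

\subsection{Marked Strand}

We insert two additional one-line vertices, each emitting or absorbing, at $(x,0)$ and $(y,\tau)$, and keep the diagrams in which they are joined by a strand. Let $\nu(X)$ denote the sum of these diagrams, weighted with $X$ and divided by $\mathcal Z$, where the factor (\ref{label}) of the marked strand is omitted. From now on $\ell$ and $t$ refer to this strand, and we put $G(x,y,\tau)=\nu(e^{q\ell})$.

Restoring the label $\alpha$ produces diagrams of $\langle\hat T\hat\phi^\dagger_{y\alpha}(\tau)\hat\phi_{x\alpha}(0)\rangle$. According to \ref{app:density}, this correlation function is at most $B=8\rho+4$. Hence
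\begin{equation}
G\le B,\qquad\nu(\cosh\eta t)\le B,\label{apriori}
\end{equation}
and both bounds persist if $\mu$ is raised by $1$ on any set of sites. The strand which starts at a single inserted $\hat\phi_{x0}$ must end on a current, so
\begin{equation}
\frac{\partial p(0,j)}{\partial j}=\langle\hat\phi_{x0}\rangle=j\sum_y\int_0^\beta d\tau\,G(x,y,\tau).\label{ward}
\end{equation}
Furthermore, for $j=0$ and $x\ne y$ we have $0\le\langle\hat a^\dagger_{x0}\hat a_{y0}\rangle\le G(x,y,0)$.

Let $A$ be the set of sites visited by the marked strand. It is connected, and its size $s$ exceeds the lattice distance $|x-y|$. We define
\begin{equation}
R_A=\sum_{w\in A}\int_0^\beta d\tau'\,n_w(\tau'),\qquad K=\rho+\frac{1+2\ln z}{\beta},
\end{equation}
and call a diagram crowded if $R_A>\beta Ks$.

\subsection{Crowded Diagrams}

For a fixed set $A$, the factor $e^{R_A}$ raises $\mu$ by $1$ on $A$. Due to (\ref{rho}) this multiplies $\mathcal Z$ by at most $e^{\beta\rho s}$, so (\ref{apriori}) gives $\nu(e^{q\ell}e^{R_A})\le Be^{\beta\rho s}$. At most $z^{2s}$ connected sets of size $s$ contain $x$, because each is covered by a walk of $2(s-1)$ steps. Thus, the crowded diagrams of size $s$ contribute to $G$ at most
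\begin{equation}
z^{2s}Be^{-\beta(K-\rho)s}=Be^{-s}.\label{crowded}
\end{equation}

\subsection{Winding Numbers}

For each $w\in A$ let $m_w$ be the winding number of the first line of the marked strand on that site, and put $\tilde n_w=n_w-m_w\ge0$. We call $w$ dilute if $\int_0^\beta d\tau'\,\tilde n_w\le2\beta K$. Let $E_s$ be the set of diagrams of size $s$ with at least $s/2$ dilute sites. It contains all uncrowded diagrams of size $s$, and its definition does not involve the $m_w$.

We fix all data of a diagram except the $m_w$. By rule (vi), these are then independent random variables under $\nu$, with probabilities satisfying
\begin{equation}
\frac{\pi_w(m+1)}{\pi_w(m)}=\exp\Bigl(\beta\mu-\beta Um-U\int_0^\beta d\tau'\,\tilde n_w\Bigr).\label{ratio}
\end{equation}
Let $m^*$ be a most probable value. If $m^*\ge1$, the ratio (\ref{ratio}) is at least $1$ at $m^*-1$, and hence at least $e^{-\beta U}$ at $m^*$. If $m^*=0$ and $w$ is dilute, it is at least
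\begin{equation}
r=e^{-\beta(|\mu|+2UK)}\le e^{-\beta U}.
\end{equation}
In both cases $\pi_w(m^*)\le1/(1+r)$. So, on a dilute site, $m_w$ differs from an independent copy $m_w'$ with probability at least $r/2$.

The displacement has the form $t=t_0+\beta\sum_w(\pm m_w)$ with fixed $t_0$ and fixed signs. Denoting the average over the winding numbers by ${\rm E}$, we obtain
\begin{eqnarray}
{\rm E}\cosh\eta t&\ge&\bigl({\rm E}\,e^{\eta t}\;{\rm E}\,e^{-\eta t}\bigr)^{1/2}
=\prod_{w\in A}\bigl[{\rm E}\cosh\beta\eta(m_w-m_w')\bigr]^{1/2}\nonumber\\
&\ge&\bigl[1+r\sinh^2(\beta\eta/2)\bigr]^{s/4}\qquad{\rm on}\ E_s.\label{fluct}
\end{eqnarray}
This suggests defining the positive constants
\begin{equation}
\fl \kappa=\min\Bigl\{1,\ \frac18\ln\bigl[1+r\sinh^2(\beta\eta/2)\bigr]\Bigr\},\qquad
q_c=\min\Bigl\{1,\ \frac{\kappa}{\beta K}\Bigr\}.\label{kappa}
\end{equation}
Eqs.~(\ref{apriori}) and (\ref{fluct}) show that the $\nu$-weight of $E_s$ is at most $Be^{-2\kappa s}$. An uncrowded diagram has $\ell\le R_A\le\beta Ks$, so $e^{q\ell}\le e^{\kappa s}$ for $q\le q_c$. Thus, the uncrowded diagrams of size $s$ contribute to $G$ at most $Be^{-\kappa s}$. Adding (\ref{crowded}) and summing over $s>|x-y|$ yields $G\le(2B/\kappa)e^{-\kappa|x-y|}$. In particular, without currents,
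\begin{equation}
0\le\langle\hat a^\dagger_{x0}\hat a_{y0}\rangle\le\frac{2B}{\kappa}\,e^{-\kappa|x-y|}\qquad(\beta<\infty,\ q\le q_c).\label{decay}
\end{equation}
Moreover, (\ref{ward}) gives $p(0,b)-p(0,0)\le Cb^2$. With $b=\varepsilon^{1/2}$ in (\ref{var}), we obtain for every state with $\varepsilon\le1$
\begin{equation}
\overline\Psi_0\le C\,\varepsilon^{1/2}\qquad(\beta<\infty,\ q\le q_c).\label{finite}
\end{equation}

\section{Superfluid Phases}

Consider an equilibrium state in the presence of arbitrary currents (\ref{currents}) for all three components, with $|j_{x\alpha}|\le j\le1$. The currents do not raise the free energy, as their expectation value vanishes in the number-conserving equilibrium state of $\hat H$. By (\ref{rho}), their own contribution per site is at most $2j\sqrt{3\rho}$. Hence this state has $\varepsilon\le Cj$, and (\ref{zero}) and (\ref{finite}) apply for small $j$. Under the assumptions (\ref{hyp}) and for $q\le0$, we conclude that
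\begin{equation}
\lim_{j\to0}\ \limsup_{N_s\to\infty}\ \frac1{N_s}\sum_x|\langle\hat a_{x0}\rangle|=0\label{main}
\end{equation}
for all $J$, $\mu$, and $0<\beta\le\infty$. At finite temperature this extends to $q\le q_c$. Therefore, the only possible single-particle condensates are:
\begin{enumerate}
\item $\Psi_1\neq0$ with $\Psi_0=\Psi_{-1}=0$,
\item $\Psi_{-1}\neq0$ with $\Psi_0=\Psi_1=0$,
\item $\Psi_1\neq0$ and $\Psi_{-1}\neq0$ with $\Psi_0=0$.
\end{enumerate}
Ref.~\cite{mp2} reports for $U_2=0.04\,U_0$ and $\eta=0.05\,U_0$ a pure spin-0 phase and a three-component phase above the even Mott lobes, as well as a second-order transition from phase (i) into the latter. According to (\ref{main}), neither these two phases nor this transition exist in the model (\ref{H}).

Such phases are not even favored by mean-field theory, provided that it is not truncated in the amplitudes. Its free energy per site is $zJ\sum_\alpha|\Psi_\alpha|^2$ plus that of a single site with the currents $j_\alpha=zJ\Psi_\alpha$, which we may again replace by their moduli. For $q=0$ an open strand then has the factor
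\begin{equation}
j_0^2+j_1^2e^{\eta t}+j_{-1}^2e^{-\eta t}\qquad{\rm or}\qquad j_0^2+2j_1j_{-1}\cosh\eta t,
\end{equation}
depending on whether its two ends are of different or of equal type. In analogy with the mass redistribution of Ref.~\cite{lin}, we replace $j_{\pm1}^2$ by $j_{\pm1}^2+j_0^2/2$ and $j_0$ by zero. This preserves $\sum_\alpha j_\alpha^2$ and, by the Cauchy-Schwarz inequality, increases $j_1j_{-1}$ by at least $j_0^2/2$. Neither factor decreases, so the mean-field free energy always has a global minimum with $\Psi_0=0$.

\section{Conclusion}

We have proved that a linear Zeeman effect excludes a spin-0 condensate in the anti-ferromagnetic spin-1 Bose-Hubbard model. In contrast to the Ginzburg-Landau analysis \cite{mp1,mp2}, the result holds throughout the phase diagram and at every temperature, and it removes two of the predicted superfluid phases. It extends the Gross-Pitaevskii result of Ref.~\cite{lin} to the strongly correlated lattice gas, and it passes from the finite-lattice quantum numbers of Ref.~\cite{katsura} to order parameters in the thermodynamic limit. The bound (\ref{sumrule}) could be tested with spin-resolved time-of-flight images, where $\eta$ plays the role of the Lagrange multiplier for the conserved magnetization.

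Our arguments do not show where the three remaining phases occur, and they do not determine the order of the transitions between them or to the Mott insulator. We also do not expect the exponent in (\ref{zero}) to be optimal. Finally, the constants (\ref{kappa}) become exponentially small at low temperatures. It would be interesting to find a threshold for the quadratic Zeeman effect which stays positive in the ground state.

\appendix

\section{Density Bound}\label{app:density}

We consider an equilibrium state under the conditions stated below (\ref{rho}), and in this appendix $\hat H$ includes the currents. Let $E_m$ be its eigenvalues and $p_m$ their Gibbs weights. The inequality $\beta(E_m-E_n)\ge1-p_m/p_n$ gives for $\hat a=\hat a_{x\alpha}$
\begin{equation}
\beta\langle\hat a^\dagger[\hat H,\hat a]\rangle=\beta\sum_{m,n}p_n|a_{mn}|^2(E_m-E_n)\ge\langle\hat a^\dagger\hat a-\hat a\hat a^\dagger\rangle=-1 .
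\end{equation}
In a ground state we have directly $\langle\hat a^\dagger[\hat H,\hat a]\rangle\ge0$. We evaluate the commutator and sum over $\alpha$. The interaction then contributes minus twice its on-site value, and
\begin{equation}
\hat n_x(\hat n_x-1)+U_2(\hat{\bf S}_x^2-2\hat n_x)\ge\hat n_x^2-(1+2U_2)\hat n_x .
\end{equation}
We choose the site on which $\langle\hat n_x\rangle$ takes its maximum $n_*$. The Cauchy-Schwarz inequality bounds the hopping term by $zJn_*$ and the current term by $\sqrt{3n_*}$, so
\begin{equation}
n_*^2\le\frac3\beta+(zJ+|\mu|+\eta+2U_2+3)\,n_*+\sqrt{3n_*}.
\end{equation}
This proves (\ref{rho}), including the case $\beta=\infty$.

Furthermore, $p_m^{1-\tau/\beta}p_n^{\tau/\beta}\le p_m+p_n$ and the Cauchy-Schwarz inequality imply
\begin{equation}
|\langle\hat T\hat X^\dagger(\tau)\hat Y(0)\rangle|^2\le\langle\hat X\hat X^\dagger+\hat X^\dagger\hat X\rangle\langle\hat Y\hat Y^\dagger+\hat Y^\dagger\hat Y\rangle .
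\end{equation}
For the operators $\hat\phi_{x\alpha}$ each factor on the right is at most $8\rho+4$, which is the bound used in (\ref{apriori}).

\section{Time-Averaged Currents}\label{app:average}

At first we justify the manipulations with unbounded operators. In this paragraph the constants $c_i>0$ may depend on the finite lattice. The Hamiltonian (\ref{H}) conserves the particle number $\hat N$ and obeys $\hat H\ge c_1\hat N^2-c_2$. A current vertex changes $N$ by one and has a norm of order $\sqrt{N+1}$. Let $\hat{\mathcal U}$ be the evolution operator over a time $P$ for bounded currents. On the $N$-particle sector, the term of order $k$ in the currents of $e^{\lambda\hat N}\hat{\mathcal U}$ has a norm of at most
\begin{equation}
\frac{c_3^{k+1}}{k!}\,(N+k)^{k/2}\,e^{\lambda(N+k)}\,e^{-c_1P\max(N-k,0)^2}.
\end{equation}
For every $\lambda\ge0$ this is summable over $k$ and $N$, also after multiplication by the dimension of the sector, which is polynomial in $N$. Thus, the expansion in the currents converges and $e^{\lambda\hat N}\hat{\mathcal U}$ is of trace class. Eigenvectors of $\hat{\mathcal U}$ with non-zero eigenvalue, and their time evolutions, lie in the domain of all $e^{\lambda\hat N}$. On this domain $e^{f\hat\Phi_\perp}$ is given by its convergent power series.

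Now let $\hat{\mathcal U}$ describe one period of the choice II, so that $\mathcal Z_{\rm II}={\rm Tr}\,\hat{\mathcal U}^M$. For $M\to\infty$ the growth rate of this trace is bounded by the modulus of a largest eigenvalue $\omega$. We evolve a corresponding eigenvector to $\psi(\tau)$ and define $\xi(\tau)=e^{-f(\tau)\hat\Phi_\perp}\psi(\tau)$. Since $f(0)=f(P)=0$ and $[\hat\Phi_\perp,\hat\Phi_0]=0$, we have $\xi(P)=\omega\,\xi(0)$ and
\begin{equation}
\frac{d\xi}{d\tau}=-\Bigl(e^{-f\hat\Phi_\perp}\hat He^{f\hat\Phi_\perp}-\bar u_{\rm II}\hat\Phi_\perp-b\,\hat\Phi_0\Bigr)\xi .\label{xi}
\end{equation}
As in the method of complex rotations \cite{mcbryan,koma}, only the Hermitian part of the generator changes the norm. Here it is the part which is even in $f$.

The conjugation shifts $\hat a_{x,\pm1}$ by $f/\sqrt2$ and $\hat a^\dagger_{x,\pm1}$ by $-f/\sqrt2$. With $\hat c=(\hat a_1+\hat a_{-1})/\sqrt2$, the even part therefore exceeds $\hat H$ on each site by
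\begin{equation}
\fl f^2\Bigl[\mu+zJ+\frac U2\bigl(\hat c^{\dagger2}+\hat c^2-2\hat c^\dagger\hat c-2\hat n\bigr)-\frac{U_2}2\bigl(\hat\Theta+\hat\Theta^\dagger-4\hat c^\dagger\hat c\bigr)\Bigr]+\frac{f^4}2 .
\end{equation}
Using $\hat c^\dagger\hat c\le\hat n$, $\hat c^{\dagger2}+\hat c^2\ge-(2\hat n+1)$, and $\hat\Theta+\hat\Theta^\dagger\le2\hat n+3$, we bound this from below by $-f^2(4U\hat n+2U+|\mu|)$. The first term raises $\mu$ by $4Uf^2\le1$, which by (\ref{rho}) lowers the ground-state energy per site by at most $4Uf^2\rho$. Hence (\ref{xi}) gives
\begin{equation}
\frac{d\ln\|\xi\|}{d\tau}\le N_s\bigl[p(\bar u_{\rm II},b)+(4U\rho+2U+|\mu|)f^2\bigr].
\end{equation}
Integrating over one period bounds $\ln|\omega|$ and proves (\ref{upper}).

\end{document}
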